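# Quantum Gate Teleportation with Many Superposed Paths: Realizable Gates and Entanglement Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Path superposition teleports the CNOT and controlled-$Z$ gates with one simultaneous exchange of classical messages. We extend the scheme from two paths to $N$ and determine what it can do. A gate on any number of qubits can be teleported exactly with finitely many paths if and only if it is locally equivalent to a matrix with algebraic entries. This is the converse of a recent impossibility theorem, and it classifies all gates that have an exact finite-dimensional one-round protocol of any kind. Every two-qubit gate can be teleported with error $\varepsilon$ using $O(\log\log(1/\varepsilon))$ ebits, exponentially fewer than the previous $O(\log(1/\varepsilon))$. For almost every gate, this order is optimal among one-round protocols with classical messages. With countably many paths, every two-qubit gate is teleported exactly by a state whose entanglement entropy is below 25 ebits. We close with a three-path photonic design.

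## I. Introduction

Teleportation replaces the transport of a quantum system by entanglement and classical messages [1]. The same resources let two separated processors apply a joint gate [2], an operation that now links the modules of distributed quantum computers [3]. In the usual protocols one party waits for the other's message before acting. If both act at once and their messages cross, the communication delay is halved. Such *one-round* protocols are also called fast protocols or nonlocal quantum computation, and they describe attacks on position verification [4–6].

Ávila and Enríquez [7] proposed a one-round scheme based on path superposition. An entangled pair selects between two pairs of local unitaries, and the two alternatives are then made to interfere. They obtained the CNOT and controlled-$Z$ (CZ) gates, for which related protocols appear in Refs. [4,8], and asked which other gates can be reached.

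This question is unsettled even for general one-round protocols. Exact protocols are known for controlled phases $C_\theta=\mathrm{diag}(1,1,1,e^{i\theta})$ with $e^{i\theta}$ a root of unity [4], for Clifford+$T$ circuits [9], and for some position-verification tasks with rational angles [10]. Folkertsma, Grinko, Muuss and Speelman [11] recently proved that almost every gate has no exact protocol with finite-dimensional resources. In particular, $C_\theta$ has none when $e^{i\theta}$ is transcendental. General algebraic phases lie between these results.

If an error $\varepsilon$ is allowed, every gate can be implemented [5,6]. For two qubits, the best cost known to us is $O(\log(1/\varepsilon))$ ebits, due to Gonzales and Chitambar [12]. The lower bounds of Ref. [13] stay finite as $\varepsilon\to0$. Clark *et al.* [14] performed nonlocal measurements exactly with finite average consumption, but starting from infinitely many ebits. With several rounds of communication the problem is much easier: two ebits suffice for any two-qubit gate, and small controlled phases need far less [15].

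In this work we allow $N$ paths with unequal amplitudes and reduce the design of a protocol to two orthogonality conditions on a pair of real matrices. One family of solutions gives every algebraic angle, and from these we obtain every gate that Ref. [11] does not exclude. A second family, built from continued fractions, approximates any angle with $O(\log(1/\varepsilon))$ *paths*, and hence with $O(\log\log(1/\varepsilon))$ ebits. A quantitative version of the argument of Ref. [11] shows that this order cannot be improved.

Section II sets up the framework. Sections III, IV and V apply it to algebraic rotations, to algebraic gates on many qubits, and to arbitrary two-qubit gates. Section VI proves the lower bound. Section VII gives a photonic design, and Secs. VIII and IX contain the discussion and conclusions.

## II. General Framework for Gate Teleportation with $N$ Paths

Alice and Bob each hold $n$ data qubits and an $N$-level path register. The path registers are prepared in the state

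$$|\chi\rangle=\sum_{j}c_j\,|j\rangle|j\rangle .$$

On path $j$, Alice's data undergo a unitary $V_{A_j}$ and Bob's a unitary $V_{B_j}$. The parties then apply unitaries $F$ and $G$ to their path registers and measure them. The outcomes $(a,b)$ leave the data acted on by the branch operator

$$K_{ab}=\sum_j c_j F_{aj}G_{bj}\;V_{A_j}\otimes V_{B_j}. \tag{1}$$

Finally they exchange $a$ and $b$ and apply local unitary corrections. The protocol teleports $U$ *exactly* if every corrected branch operator is a scalar multiple of $U$. In general, its *error* is half the diamond-norm distance between its channel and that of $U$.

The scheme of Ref. [7] has $N=2$, $|c_0|=|c_1|$, and Hadamard gates for $F$ and $G$. We require neither a maximally entangled resource nor equally likely branches. The state $|\chi\rangle$ can be distributed with $\lceil\log_2N\rceil$ Bell pairs before the inputs arrive, so we count its cost as $\log_2N$ ebits.

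Two gates are *locally equivalent* if they differ by local unitaries applied before and after. Such unitaries can be absorbed into the $V$'s and the corrections.

Our basic target is the rotation

$$R(\gamma)=\exp(i\gamma\,P\otimes Q),$$

where $P$ and $Q$ are Hermitian and $P^2=Q^2=I$. For $P=Q=Z$ it is locally equivalent to $C_{4\gamma}$. Since $R(\gamma+\pi/2)=i(P\otimes Q)R(\gamma)$, only $\gamma$ modulo $\pi/2$ matters, and multiples of $\pi/2$ need no entanglement. We therefore take $0<\gamma<\pi/2$ and put $\lambda=\cos2\gamma$.

The design variables are two real matrices $M$ and $D$ of the same shape, with $\sum_{ab}M_{ab}^2=1$. They define a third matrix,

$$\tilde M_{ab}=\frac{(D_{ab}-\lambda)\,M_{ab}}{\sin2\gamma}.$$

The design conditions are the following:

1. Every entry of $D$ is $\pm1$.
2. The rows of $\tilde M$ are orthogonal to those of $M$, that is, $\tilde MM^T=0$.
3. The columns of $\tilde M$ are orthogonal to those of $M$, that is, $M^T\tilde M=0$.

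Rectangular matrices are made square by adding zero rows or columns to $M$.

**Lemma 1.** *If $N\times N$ matrices $M$ and $D$ satisfy the design conditions, then $R(\gamma)$ is teleported exactly with $N$ paths. Each path carries either $I\otimes I$ or $P\otimes Q$, and so does each correction. The entanglement entropy of the resource is at most the Shannon entropy of $p_a=\sum_bM_{ab}^2$.*

*Proof.* The diagonal of condition 2 reads $\sum_bD_{ab}M_{ab}^2=\lambda p_a$. Together with $D_{ab}^2=1$ it gives

$$\sum_b\tilde M_{ab}^2=\frac{1-2\lambda^2+\lambda^2}{\sin^22\gamma}\,p_a=p_a. \tag{2}$$

By conditions 2 and 3, the singular vectors of $M$ and $\tilde M$ can be collected into common real orthogonal matrices $F$ and $G$. Thus, for a partition $\mathcal J_0\cup\mathcal J_1$ of the paths,

$$M_{ab}=\sum_{j\in\mathcal J_0}s_jF_{aj}G_{bj},\qquad \tilde M_{ab}=\sum_{j\in\mathcal J_1}s_jF_{aj}G_{bj}.$$

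On $\mathcal J_0$ take $c_j=s_j/\sqrt2$ and apply the identity. On $\mathcal J_1$ take $c_j=is_j/\sqrt2$ and apply $P\otimes Q$. The resource is normalized by Eq. (2), and Eq. (1) becomes

$$K_{ab}=\tfrac1{\sqrt2}\big(M_{ab}\,I+i\tilde M_{ab}\,P\otimes Q\big).$$

If $D_{ab}=1$, then $\tilde M_{ab}=M_{ab}\tan\gamma$. If $D_{ab}=-1$, then $\tilde M_{ab}=-M_{ab}\cot\gamma$. Therefore

$$K_{ab}=\begin{cases}\dfrac{M_{ab}}{\sqrt2\cos\gamma}\,R(\gamma), & D_{ab}=+1,\\[2ex] \dfrac{-iM_{ab}}{\sqrt2\sin\gamma}\,(P\otimes Q)\,R(\gamma), & D_{ab}=-1.\end{cases} \tag{3}$$

In the second case Alice corrects with $P$ and Bob with $Q$.

In her measurement basis, Alice's share of the resource has density matrix $(MM^T+\tilde M\tilde M^T)/2$. Its diagonal is $p$, and the entropy of a state is at most that of its diagonal. ∎

Condition 1 can be relaxed at the price of more paths. Below, $J$ denotes an all-ones matrix.

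**Lemma 2.** *If conditions 2 and 3 hold for a matrix $D$ with rational entries in $[-1,1]$, then all three conditions hold for larger matrices with the same $\lambda$.*

*Proof.* Write $D_{ab}=(2k_{ab}-L)/L$ with integers $0\le k_{ab}\le L$. Replace $D_{ab}$ by an $L\times L$ circulant sign matrix $S_{ab}$ with $k_{ab}$ entries $+1$ in every row and column. Replace $M_{ab}$ by the block $M_{ab}J/L$. Since $S_{ab}J=JS_{ab}=LD_{ab}J$, each entry of $\tilde MM^T$ and of $M^T\tilde M$ is replaced by that entry times $J/L$. Both products still vanish. ∎

Protocols are combined by running them in succession on the data, with independent path registers. No communication is needed in between, provided the pending corrections commute with the later stages. The numbers of paths then multiply and the entropies add.

## III. Application I: Teleportation of Rotations by Algebraic Angles

We call $\gamma$ an *algebraic angle* if $e^{i\gamma}$ is an algebraic number, or equivalently if $\cos2\gamma$ is. Rational linear combinations of algebraic angles are algebraic angles.

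**Theorem 1.** *For every algebraic angle $\gamma$, the rotation $R(\gamma)$ is teleported exactly with finitely many paths by a protocol of the form in Lemma 1.*

If $\lambda$ is rational, the $1\times1$ matrices $M=(1)$ and $D=(\lambda)$ satisfy the hypothesis of Lemma 2. Assume therefore that the minimal polynomial $\mu$ of $\lambda$ over $\mathbb Q$ has degree $d\ge2$. Its roots are simple and irrational.

The difficulty is that $D$ must be rational although $\lambda$ is not. We first solve a small system that involves two conjugates of $\lambda$ at once, and then convert its solution into a rational matrix.

**A system for two conjugates.** Put

$$\alpha_1(x)=x,\quad\alpha_2(x)=2x,\quad\alpha_3(x)=3x,\quad\alpha_4(x)=x+1 .$$

For roots $x,y$ of $\mu$, consider the following equations in the unknowns $t_{rs}$, with $r=1,\dots,4$ and $s=1,\dots,5$:

$$\sum_{s}(t_{rs}-y)\,\big(\alpha_r(y)-s\big)\,s^k=0\qquad(\text{all } r;\ k=0,1), \tag{4}$$

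$$\sum_{r}(t_{rs}-x)\,\big(\alpha_r(x)-s\big)\,\alpha_r(x)^k=0\qquad(\text{all } s;\ k=0,1). \tag{5}$$

If $x=y$, they are solved by $t_{rs}=x$. If $x\ne y$, we show that their 18 linear parts are independent, so that a solution again exists.

A linear dependence consists of coefficients $\xi_{rk}$ and $\eta_{sk}$ such that the polynomials

$$f_r(v)=\big(\alpha_r(y)-v\big)(\xi_{r0}+\xi_{r1}v),\qquad g_s(u)=(u-s)(\eta_{s0}+\eta_{s1}u)$$

satisfy $f_r(s)=g_s(\alpha_r(x))$ for all $r$ and $s$. Let $H(u,v)$ be the polynomial of degree at most two in each variable with $H(rx,v)=f_r(v)$ for $r=1,2,3$.

The quadratics $H(u,s)$ and $g_s(u)$ agree at $u=x,2x,3x$, so they are equal. It follows that $H(\alpha_4(x),v)$ and $f_4(v)$ agree at five points, so they are equal too. Moreover, $H(v,v)$ has degree at most four and vanishes at $v=1,\dots,5$. Hence

$$H(u,v)=(u-v)(h_0+h_1u+h_2v+h_3uv).$$

Now $H(\alpha_r(x),\alpha_r(y))=f_r(\alpha_r(y))=0$ and $\alpha_r(x)\neq\alpha_r(y)$, so the second factor vanishes at these four points. The cases $r=1,2,3$ give $h_0=0$, $h_3xy=0$ and $h_1x+h_2y=0$. The case $r=4$ then gives $h_1+h_2=0$. Since $xy\ne0$ and $x\neq y$, we get $H=0$. All $\xi_{rk}$ and $\eta_{sk}$ therefore vanish.

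**A rational solution.** Interpolate these solutions over the $d\times d$ grid of roots. This yields complex polynomials

$$t_{rs}(x,y)=\sum_{l,m=0}^{d-1}t_{rs}^{lm}\,x^ly^m$$

that satisfy Eqs. (4) and (5) at every pair of roots, with $t_{rs}(x,x)=x$ at every root.

These requirements say that certain remainders modulo $\mu(x)$ and $\mu(y)$ vanish. They form a linear system for the $t_{rs}^{lm}$ with rational coefficients. As it has a complex solution, it has a rational one, which we fix.

For $y=\lambda$, the left side of Eq. (4) is a polynomial in $x$ of degree less than $d$ with $d$ roots. It therefore vanishes identically in $x$. Likewise, for $x=\lambda$, Eq. (5) holds identically in $y$.

**The design matrices.** Define bilinear forms on $\mathbb R^d$ by

$$\tau_{rs}(\zeta,\zeta')=\sum_{l,m}t_{rs}^{lm}\,\zeta_l\,\zeta'_m,$$

and let $\Lambda=(1,\lambda,\dots,\lambda^{d-1})$. Then $\tau_{rs}(\Lambda,\Lambda)=\lambda$ lies strictly between $-1$ and $1$.

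In the hyperplane $\zeta_0=1$, surround $\Lambda$ by a simplex with rational vertices $\zeta^{(1)},\dots,\zeta^{(d)}$. Choose it so small that $|\tau_{rs}(\zeta^{(i)},\zeta^{(j)})|\le1$ for all indices. Write $\Lambda=\sum_iw_i\zeta^{(i)}$ with $w_i>0$ and $\sum_iw_i=1$. We set

$$M_{(r,i),(s,j)}\propto\sqrt{w_iw_j}\,\big(\alpha_r(\lambda)-s\big),\qquad D_{(r,i),(s,j)}=\tau_{rs}(\zeta^{(i)},\zeta^{(j)}).$$

The matrix $D$ is rational with entries in $[-1,1]$. After summing over $j$, the entry of $\tilde MM^T$ in position $((r,i),(r',i'))$ is proportional to

$$\sum_s\big[\tau_{rs}(\zeta^{(i)},\Lambda)-\lambda\big]\big(\alpha_r(\lambda)-s\big)\big(\alpha_{r'}(\lambda)-s\big). \tag{6}$$

Equation (4) with $y=\lambda$ holds coefficient by coefficient in $x$. It therefore stays true when each power $x^l$ is replaced by $\zeta^{(i)}_l$. The constant terms are unchanged because $\zeta_0^{(i)}=1$. The last factor in Eq. (6) is a linear combination of $1$ and $s$, so the sum vanishes.

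In the same way, each entry of $M^T\tilde M$ is proportional to a sum

$$\sum_r\big[\tau_{rs}(\Lambda,\zeta^{(j)})-\lambda\big]\big(\alpha_r(\lambda)-s\big)\big(\alpha_r(\lambda)-s'\big),$$

which vanishes by Eq. (5). Conditions 2 and 3 hold, and Lemmas 2 and 1 give the protocol. ∎

Together with the necessary condition of Ref. [11], this shows that $C_\theta$ has an exact finite-dimensional one-round protocol if and only if $e^{i\theta}$ is algebraic.

## IV. Application II: Teleportation of All Algebraic Gates

We now take as target a general gate on $n$ qubits per party.

**Theorem 2.** *For a unitary $U$ on $n+n$ qubits, the following are equivalent.*

*(i) $U$ is teleported exactly by path superposition with finitely many paths.*

*(ii) $U$ has an exact one-round protocol with finite-dimensional resources, quantum messages being allowed.*

*(iii) $U$ is locally equivalent to a unitary whose entries are algebraic numbers.*

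Clearly (i) implies (ii).

The implication from (ii) to (iii) rests on Ref. [11]. There it is shown that, for fixed register dimensions, the exact protocols together with their targets form a real algebraic set defined by integer polynomials. It is also shown that all targets in one connected component are locally equivalent. Every component of such a set contains a point with algebraic coordinates [16, Chap. 5], which gives (iii).

It remains to prove that (iii) implies (i). We may assume that $U$ itself has algebraic entries.

**Decomposition into rotations.** A diagonal unitary makes the first column of $U$ real, and real rotations in coordinate planes then reduce it to a basis vector. Repeating this on the remaining columns writes $U$ as a product of diagonal unitaries and plane rotations. All factors have algebraic entries.

A diagonal factor is, up to a phase, a product of rotations generated by strings of $I$ and $Z$. Their angles are rational combinations of its phases, and so are algebraic angles.

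A plane rotation has the form $e^{i\vartheta h}$, where $h=i(|x\rangle\langle y|-|y\rangle\langle x|)$ and $\vartheta$ is an algebraic angle. The Pauli expansion of $h$ has rational coefficients. Each string in it flips exactly the bits of $x\oplus y$ and contains an odd number of $Y$'s. Two such strings anticommute at an even number of positions, so they commute.

Up to a phase, $U$ is thus a product of rotations $\exp(i\gamma P\otimes Q)$ with Pauli strings $P,Q$ and algebraic angles $\gamma$.

**Composition without communication.** As in Refs. [9,17], we track the pending Pauli correction through this product. Suppose that a finite protocol has branch operators proportional to $\sigma_{ab}U'$, where each $\sigma_{ab}$ is a Pauli string. We extend it to a protocol of the same kind for $R(\gamma)U'$.

Let $f(a,b)=+1$ if $\sigma_{ab}$ commutes with $P\otimes Q$, and $f(a,b)=-1$ otherwise. Then

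$$R\big(f(a,b)\gamma\big)\,\sigma_{ab}\,U'=\sigma_{ab}\,R(\gamma)\,U'. \tag{7}$$

Neither party knows $f(a,b)$. However, products of sign functions span the rational matrices, so we can write

$$f(a,b)=\sum_kr_k\,u_k(a)\,v_k(b),\qquad r_k\in\mathbb Q,\quad u_k(a),v_k(b)\in\{\pm1\}.$$

For each $k$, append the protocol of Theorem 1 for the algebraic angle $r_k\gamma$. In it, Alice uses $u_k(a)P$ in place of $P$, and Bob uses $v_k(b)Q$ in place of $Q$. By Eq. (3), these stages together apply $R(f(a,b)\gamma)$, up to a scalar and a power of $P\otimes Q$ determined by their outcomes. By Eq. (7), each new branch operator is proportional to a Pauli string times $R(\gamma)U'$.

The extended protocol is still of the form (1). The sign $u_k(a)$ is only a phase on some paths of the $k$th new register, so it can be moved into Alice's measurement of that register. Her successive measurements then amount to one measurement in an orthonormal basis of her whole path register. The same holds for Bob. The path unitaries are fixed products of Pauli strings.

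Induction on the number of rotations, starting from the identity, proves (i). ∎

## V. Application III: Teleportation of Arbitrary Two-Qubit Gates

Theorem 2 leaves out almost all gates. For two qubits, we now show that these can be approximated with very few paths.

**Theorem 3.** *Let $U$ be any two-qubit gate.*

*(a) For every $m\ge1$, $U$ is teleported with error at most $\frac32(4/5)^m$ using at most $[8(5m+3)]^3$ paths. Error $\varepsilon$ therefore costs at most $3\log_2\log_2(1/\varepsilon)+O(1)$ ebits. For controlled gates, $8(5m+3)$ paths suffice.*

*(b) $U$ is teleported exactly with countably many paths.*

*In both cases the resource has entanglement entropy below 25 ebits.*

**Design matrices from tables.** A *table of index $\kappa$* is a symmetric matrix $T$ of zeros and ones, together with a probability vector $p$, such that $\sum_bT_{ab}p_b=1/\kappa$ for every row $a$. In the language of zero-sum games, $p$ is an equalizing strategy [18].

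For a table of index $\kappa>1$, choose

$$M_{ab}=\sqrt{p_ap_b},\qquad D=2T-J,\qquad\lambda=2/\kappa-1 .$$

Conditions 2 and 3 both reduce to $\sum_b(D_{ab}-\lambda)p_b=0$, which holds. The table therefore teleports $R(\gamma)$ with

$$\tan^2\gamma=\kappa-1,$$

using one path per row.

Two operations produce new tables:

- The complement $J-T$ of a table of index $1+z$ has index $1+1/z$.
- The direct sum of tables of indices $\kappa_1$ and $\kappa_2$ has index $\kappa_1+\kappa_2$, when the two blocks receive total weights in the ratio $\kappa_1:\kappa_2$.

The table $(1)$ has index $1$, and $J_3-I_3$ with uniform weights has index $3/2$. Taking direct sums, each

$$\rho\in\{1,\tfrac32,2,\tfrac52,3,\tfrac72\}$$

is the index of a table $E_\rho$ with at most five rows.

**A continued fraction.** Suppose first that $z_1=\tan^2\gamma$ lies in $[\frac54,4]$. The six intervals $\rho+[\frac14,\frac45]$ cover this range. We can therefore choose digits $\rho_k$ such that

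$$z_k=\rho_k+\frac1{z_{k+1}},\qquad z_k\in[\tfrac54,4]\quad\text{for all }k.$$

Correspondingly, define

$$T_k=E_{\rho_k}\oplus(J-T_{k+1}). \tag{8}$$

We say that the rows of $E_{\rho_k}$ have level $k$.

For part (a), stop the recursion with $T_{m+1}=I_3$, which has index $3$. Then $T_k$ has index $1+\tilde z_k$, where $\tilde z_{m+1}=2$ and $\tilde z_k=\rho_k+1/\tilde z_{k+1}\ge1$. Hence

$$|z_k-\tilde z_k|=\frac{|z_{k+1}-\tilde z_{k+1}|}{z_{k+1}\tilde z_{k+1}}\le\tfrac45\,|z_{k+1}-\tilde z_{k+1}|,$$

and $|z_1-\tilde z_1|\le2(4/5)^m$. The derivative of $\arctan\sqrt z$ is at most $1/4$ for $z\ge1$. So $T_1$, which has at most $5m+3$ rows, teleports a rotation $R(\tilde\gamma)$ with

$$|\gamma-\tilde\gamma|\le\tfrac12(4/5)^m. \tag{9}$$

For part (b), never stop the recursion. Equation (8) then defines an infinite symmetric table, because the entry between levels $k$ and $l$ is fixed after $\min(k,l)$ steps. Give the block $E_{\rho_k}$ the fraction $\pi_k=\rho_k/(1+z_k)$ of the weight of $T_k$. Since $\pi_k\ge\rho_k/(\rho_k+2)\ge1/3$, the weights sum to one.

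A row of level $k$ has mean $\pi_k/\rho_k=1/(1+z_k)$ in $T_k$. A row with mean $1/(1+z_{l+1})$ in $T_{l+1}$ has, in $T_l$, the mean

$$(1-\pi_l)\,\frac{z_{l+1}}{1+z_{l+1}}=\frac1{1+z_l}.$$

Thus every row of $T_1$ has mean exactly $1/(1+z_1)$. The matrices $M$ and $\tilde M$ are now symmetric Hilbert–Schmidt operators with zero product. They have a common orthonormal eigenbasis, which we use for both $F$ and $G$. The proof of Lemma 1 then applies unchanged, and $R(\gamma)$ is teleported exactly.

**Entropy.** In both constructions, each level $k$ holds at least one third of the weight not held by earlier levels. The mean level is therefore at most $3$. The entropy of the level is then at most $\log_2(27/4)$, that of a geometric distribution with mean $3$. Each level has at most five rows, so by Lemma 1 the resource entropy is at most $\log_2(135/4)$.

**General angles and gates.** The angles with $\tan^2\gamma\in[\frac54,4]$ fill an interval longer than $\pi/12$. Indeed, the tangent of its length is

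$$\frac{4-\sqrt5}{2+2\sqrt5}>0.27>2-\sqrt3=\tan\frac{\pi}{12}.$$

Every angle can thus be moved into this interval by subtracting a multiple of $\pi/12$.

The tables $I_2$, $I_4$ and $J_4-I_4$ give the angles $\pi/4$, $\pi/3$ and $\pi/6$. Combining the first with one of the other two when necessary gives every multiple of $\pi/12$, modulo $\pi/2$, with at most eight paths. Any rotation is therefore teleported to the accuracy (9) with at most $8(5m+3)$ paths, or exactly with countably many. The entropy is at most $\log_2270$.

Finally, $U$ is locally equivalent to [19]

$$e^{i\gamma_1X\otimes X}\,e^{i\gamma_2Y\otimes Y}\,e^{i\gamma_3Z\otimes Z},$$

and a controlled gate needs only one of these factors. The three factors commute with each other and with all three possible corrections, so their protocols can be run in succession.

The error is at most the operator-norm distance between $U$ and the implemented unitary, which is at most $\sum_k|\gamma_k-\tilde\gamma_k|\le\frac32(4/5)^m$. The total entropy is at most $3\log_2270<25$. ∎

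## VI. Optimality of the Entanglement Cost

We compare Theorem 3 with all one-round protocols that use classical messages. These may use any pure resource, any local instruments with finitely many outcomes, and any local channels after the exchange.

**Theorem 4.** *There is a constant $c>0$ with the following property. For Haar-almost every two-qubit gate, and for $C_\theta$ with almost every $\theta$, and for all $\varepsilon$ below a threshold that depends on the gate:*

*(a) a path-superposition protocol with error $\varepsilon$ has $N\ge c\,[\log(1/\varepsilon)]^{1/2}$ paths;*

*(b) any one-round protocol with classical messages and error $\varepsilon$ has a resource of Schmidt rank $N\ge c\,[\log(1/\varepsilon)]^{1/6}$.*

*For these gates the optimal cost $\log_2N$ is therefore $\Theta(\log\log(1/\varepsilon))$ in both models.*

The proof makes the deformation argument of Ref. [11] quantitative, in the manner of Yomdin's quantitative Sard theorem [20]. We use two published bounds. Let $X\subset\mathbb R^\nu$ be the zero set of a polynomial of degree $k\ge2$, contained in a ball of radius $r$.

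- The set $X$ has at most $k(2k-1)^{\nu-1}$ connected components [21].
- Any two points of one component are joined in $X$ by a curve of length at most $r(c'k)^\nu$, where $c'$ is an absolute constant [22].

**Normal form.** We write a protocol as a state $|\chi\rangle$ of all auxiliary registers, followed by the unitary $WO$, where

$$O=O_A\otimes O_B,\qquad W=\sum_{a,b}|ab\rangle\langle ab|\otimes C_{ab}\otimes C'_{ab}.$$

Here $O_A$ and $C_{ab}$ are unitaries on Alice's side, and $O_B$ and $C'_{ab}$ are unitaries on Bob's. The auxiliary registers are discarded at the end. A path-superposition protocol already has this form, with $\nu=O(N^2)$ real parameters.

For a general protocol, refine each instrument so that every outcome has a single Kraus operator $A_a$. This operator has rank at most $2N$, so we may take it to act on $\mathbb C^{2N}$.

Rescaling $A_a$ by $\sqrt{t_a}$ preserves completeness if the $t_a\geq0$ satisfy $4N^2$ real linear equations. The entanglement fidelity with the target is linear in the $t_a$. An optimal vertex of this linear program has at most $4N^2$ nonzero weights. We can thus reduce first Alice's and then Bob's outcomes to $4N^2$ without lowering the fidelity.

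Each of the $O(N^4)$ final channels dilates to a unitary of dimension $8N$, and each instrument to a unitary of dimension $8N^3$. This gives the normal form with $\nu=O(N^6)$.

For a vector $v$ of the auxiliary registers, let $E_v$ be the map $|\psi\rangle\mapsto|v\rangle|\psi\rangle$. Error $\varepsilon$ implies entanglement fidelity $f\ge1-\varepsilon$. Let $g$ be the unit vector along $\mathrm{tr}_{\rm data}(U^\dagger WOE_\chi)$. Then, in Frobenius norm,

$$\Delta=WOE_\chi-E_gU\qquad\text{satisfies}\qquad\|\Delta\|^2=8(1-\sqrt f)\le8\varepsilon .$$

For $\delta\le1$, let $X_\delta$ be the set of all tuples $(\chi,g,O_A,O_B,C,C',U,s)$ with unit vectors, unitary matrices and a real number $s$, such that $\|\Delta\|^2+s^2=\delta^2$. Including $g$, $U$ and $s$ does not change the order of $\nu$. Summing the squares of the constraints shows that $X_\delta$ is the zero set of one polynomial of bounded degree. It lies in a ball of radius $O(\sqrt\nu)$.

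**Slow variation of the target.** Put $\mathcal T=E_g^\dagger WOE_\chi$. Because $WO$ and $U$ are unitary, on $X_\delta$ we have

$$\mathcal T=U+O(\delta),\qquad WOE_\chi=E_g\mathcal T+O(\delta),\qquad E_g^\dagger WO=\mathcal TE_\chi^\dagger+O(\delta),$$

with absolute constants. Along a unit-speed curve in $X_\delta$, the product rule gives, almost everywhere,

$$\dot{\mathcal T}=\big[\langle\dot g|g\rangle+E_g^\dagger\dot WW^\dagger E_g\big]\,\mathcal T+\mathcal T\,\big[\langle\chi|\dot\chi\rangle+E_\chi^\dagger O^\dagger\dot OE_\chi\big]+O(\delta). \tag{10}$$

Each of $\dot WW^\dagger$ and $O^\dagger\dot O$ has norm at most $2$ and is a sum of two anti-Hermitian terms. One term acts trivially on Bob's data qubit and the other on Alice's. Both brackets are therefore generators of local unitaries. For $\delta=0$, Eq. (10) is the identity of Ref. [11].

Consider the Makhlin invariant [23]

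$$\varphi(\mathcal T)=\tfrac1{16}\big|\mathrm{tr}\big[\mathcal T^T(Y\otimes Y)\,\mathcal T\,(Y\otimes Y)\big]\big|^2 .$$

For any $4\times4$ matrix, it is unchanged under left or right multiplication by local unitaries. It satisfies $\varphi(C_\theta)=\cos^2(\theta/2)$. By Eq. (10), $\varphi(\mathcal T)$ changes at rate $O(\delta)$ along the curve.

The two cited bounds now show that the values of $\varphi(U)$ on $X_\delta$ lie in $e^{O(\nu)}$ intervals of length $e^{O(\nu)}\delta$. Their total length is at most $e^{K\nu}\delta$, for an absolute constant $K$.

**The exceptional gates.** Take $\delta_N=e^{-(K+1)\nu(N)}$. The total lengths are then summable over $N$. By the Borel–Cantelli lemma, the values that are covered for infinitely many $N$ form a null set.

The function $\varphi$ is real analytic and nonconstant, both on the connected group $U(4)$ and on the family $C_\theta$. In each case the preimage of a null set is null.

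Every gate outside this preimage has a threshold $N_0$ such that protocols of size $N\geq N_0$ obey $8\varepsilon>\delta_N^2$. A smaller protocol can be padded to size $N_0$, so it cannot achieve $8\varepsilon\le\delta_{N_0}^2$. For small $\varepsilon$ we conclude that $\nu(N)=\Omega(\log(1/\varepsilon))$, which proves (a) and (b). ∎

## VII. Proof-of-Concept Photonic Realization

As in Ref. [7], let the polarization of one photon per party carry the data, and let its spatial mode be the path register. The table $I_2$ gives the resource $(|00\rangle+i|11\rangle)/\sqrt2$ and balanced beam splitters, the configuration used there for the CNOT gate.

The next table, $I_3$, gives $\cos^2\gamma=1/3$ and the resource

$$|\chi\rangle=\tfrac1{\sqrt2}|00\rangle+\tfrac i2|11\rangle+\tfrac i2|22\rangle .$$

Each party leaves path 0 empty and places a half-wave plate acting as $Z$ in paths 1 and 2. The paths are recombined in balanced three-port couplers. We may take $F_{aj}=\omega^{aj}/\sqrt3$ and $G_{bj}=\omega^{-bj}/\sqrt3$, with $\omega=e^{2\pi i/3}$. Equation (1) then gives

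$$K_{ab}=\begin{cases}\frac13\big(\frac1{\sqrt2}I+iZ\otimes Z\big)=\frac1{\sqrt6}\,e^{i\gamma Z\otimes Z},&a=b,\\[1.2ex] \frac13\big(\frac1{\sqrt2}I-\frac i2Z\otimes Z\big)=\frac{-i}{\sqrt{12}}\,(Z\otimes Z)\,e^{i\gamma Z\otimes Z},&a\ne b.\end{cases}$$

The two cases each have total probability $1/2$. When the photons leave through different ports, both parties apply $Z$.

The resulting gate is locally equivalent to $C_\theta$ with $\cos\theta=-7/9$. This phase is not a root of unity, because $2\cos\theta$ is not an algebraic integer.

Larger tables need only wave plates and $N$-port interferometers [24]. As in the two-path proposal, further use of the output requires detecting the port without destroying the polarization [25].

## VIII. Discussion

The results rely on leaving one freedom unused by the two-path scheme: the amplitudes of the paths and the interferometers can be tailored to the gate. In Sec. V, each additional digit of the angle adds a bounded number of paths. In the angle-doubling protocol of Ref. [12], each additional digit of accuracy multiplies the Schmidt rank. This accounts for the exponential saving.

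Theorem 1 also goes beyond what circuits built from roots of unity can give, even up to local equivalence. If the entries of a gate lie in a cyclotomic field, then so does its invariant $\varphi$. For $\cos\theta=2^{-1/3}$, the number $\varphi(C_\theta)$ lies in no such field, yet $C_\theta$ is teleported exactly.

Theorem 2 has a consequence for the localization of joint measurements [14,26]. Let a basis be formed by the columns of a unitary $U$ with algebraic entries. The parties run the protocol of Sec. IV for $U^\dagger$ and measure their data immediately. The pending Pauli string only flips bits that are determined by $(a,b)$, so their classical records determine the outcome. Every such measurement is thus localizable with finite entanglement.

Dimension and entropy behave very differently in this problem. For a typical two-qubit gate the Schmidt rank must diverge as the error vanishes, while the entropy can stay bounded even at zero error. No lower bound on the entropy of the resource can therefore diverge for two-qubit gates.

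Several questions remain open. We have not optimized the number of paths in Theorem 2, and it grows very quickly with the length of the circuit. Theorem 3 is proved only for two qubits. Theorem 4 fixes the number of ebits up to a constant factor, and it does not cover quantum messages. Our resources are not maximally entangled, and we do not know whether Bell pairs used directly, without prior conversion, perform as well. All components have been assumed ideal.

## IX. Conclusions

Path superposition with finitely many paths teleports exactly every gate that any finite-dimensional one-round protocol can implement. These are the gates locally equivalent to algebraic matrices. Every two-qubit gate is teleported to error $\varepsilon$ with $O(\log\log(1/\varepsilon))$ ebits, an order that is optimal for almost all gates when the messages are classical. With countably many paths, it is teleported exactly by a resource of bounded entropy.
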